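\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\title{Powers of perfect groups with few ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a finite group $G$, let $m(G)$ be the least number of places that ramify in a Galois extension of $\Q$ with group $G$. When $G$ is perfect, a conjecture of Boston and Markin predicts that $m(G^k)=1$ for all $k$. The best known bound, due to Bary-Soroker and Schlank, is $m(G^k)\ll k$ for groups with a regular realization. For every $n\geq 5$, we prove that $m(A_n^k)\ll (\log k)^{1.708}$. Over a suitable number field, we obtain the bound $(\log k)^{5/3+\epsilon}$ for every nonabelian finite simple group, and the bound $k^{\epsilon}$ for every finite perfect group.
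\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G$ be a nontrivial finite group, and let $m(G)$ be the least number of places of $\Q$, the infinite one included, that ramify in a Galois extension with group $G$. Boston and Markin \cite{BM} have conjectured that
\[
m(G)=\max\{1,d(G^{\mathrm{ab}})\},
\]
where $d(G^{\mathrm{ab}})$ is the minimal number of generators of the abelianization. The right side is a lower bound by class field theory and Minkowski's theorem. Most of the progress on the upper bound concerns solvable groups, as in work of Plans \cite{Plans} and of Kisilevsky, Neftin, and Sonn \cite{KNS}. For symmetric groups, Bary-Soroker and Schlank \cite{BSS} proved that $m(S_n)\leq 4$.

In the same paper, they proposed testing the conjecture on the direct powers $G^k$ of a fixed group, and they showed that
\begin{equation}\label{eq:linear}
m(G^k)\ll_G k
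\end{equation}
whenever $G$ is the Galois group of a regular extension of $\Q(T)$. If $G$ is not perfect, this is the true order of magnitude. If $G$ is perfect, the conjecture predicts that $m(G^k)=1$ for all $k$, and they remark that they know of no strong evidence for this. Indeed, we are not aware of any nontrivial perfect group for which $m(G^k)=o(k)$ was known. Our main theorem gives an exponential improvement over \eqref{eq:linear}:

\begin{theorem}\label{thm:alternating}
Let $n\geq 5$ and $\epsilon>0$. For all $k\geq 2$, we have
\[
m(A_n^k)\ll_{n,\epsilon}(\log k)^{1+1/\sqrt2+\epsilon}.
\]
In particular, $m(A_n^k)\ll_n(\log k)^{1.708}$.
\end{theorem}

Thus a suitable set of $s$ primes supports at least $\exp(s^{2-\sqrt2-\epsilon})$ independent $A_n$-extensions once $s$ is large. This yields groups with very many nonabelian simple factors for which the conjecture holds exactly.

\begin{corollary}\label{cor:exact}
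Let $n\geq5$ and $\epsilon>0$, and let $s$ be sufficiently large. Then the Boston--Markin conjecture holds for $A_n^k\times(\Z/2\Z)^s$ whenever $k\leq\exp(s^{2-\sqrt2-\epsilon})$.
\end{corollary}

The proof uses very little about $A_n$. For a number field $K$, let $m_K(G)$ be the least number of places of $K$ that ramify in a Galois extension of $K$ with group $G$. By a \emph{$G$-cover over $K$} we mean a Galois extension $N/K(T)$ with group $G$ in which $K$ is algebraically closed.

\begin{theorem}\label{thm:three-point}
Let $G$ be a nontrivial finite perfect group. Suppose there is a $G$-cover over $K$ whose branch points are $\infty$ and $\pm\sqrt D$, where $D$ is a squarefree integer, possibly $1$. Let $e$ be the ramification index at $\infty$. Then
\[
m_K(G^k)\ll(\log k)^{c_e+\epsilon}
\]
for all $k\geq2$ and $\epsilon>0$, where $c_2=5/3$ and $c_e=1+1/\sqrt2$ for $e\geq3$. The implied constant depends only on the cover and on $\epsilon$.
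\end{theorem}

When $K=\Q$, a change of coordinate brings to this form any cover with three branch points, at least one of them rational. If the base field may depend on the group, the theorem applies to all nonabelian simple groups.

\begin{corollary}\label{cor:simple}
For each nonabelian finite simple group $G$, there is a number field $K$ such that $m_K(G^k)\ll_{G,\epsilon}(\log k)^{5/3+\epsilon}$ for all $k\geq2$ and $\epsilon>0$. If $G$ is the Monster, we may take $K=\Q$.
\end{corollary}

A group that needs more than two generators has no cover with three branch points. For such groups we have a weaker bound, which still beats every positive power of $k$.

\begin{theorem}\label{thm:perfect}
For each nontrivial finite perfect group $G$, there is a number field $K$ such that $m_K(G^k)\ll_{G,K,\epsilon}k^\epsilon$ for all $\epsilon>0$. We may take any $K$ over which there is a $G$-cover with all of its branch points in $\PP^1(\Q)$.
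\end{theorem}

If $G$ is not perfect, then class field theory gives $m_K(G^k)\geq k-O_{G,K}(1)$ for every $K$. Theorem \ref{thm:perfect} therefore determines, over all sufficiently large number fields, the groups for which $m_K(G^k)$ is sublinear: they are exactly the perfect ones.

These results fall short of the Boston--Markin conjecture for $G^k$, and we do not prove that $m(G^k)$ is bounded. There is a heuristic reason to expect $\log k$ to be a barrier. The usual predictions for counting number fields suggest that a typical set of $s$ primes supports at most $e^{O(s)}$ extensions with a given group. To go below $\log k$ one would have to find exceptional sets of primes, a problem resembling that of finding quadratic fields of unbounded $3$-rank.

Finally, we mention some related work. Erd\H{o}s, Stewart, and Tijdeman \cite{EST} found sets of $s$ primes for which the $S$-unit equation $a+b=c$ has $\exp(s^{1/2-\epsilon})$ coprime solutions. Konyagin and Soundararajan \cite{KS} raised the exponent to $2-\sqrt2-\epsilon$. Their pigeonhole argument is an essential ingredient here, and it is the source of the exponent in Theorem \ref{thm:alternating}. The study of Galois groups over $\Q$ with prescribed ramification was developed by Harbater \cite{Harbater}, and Jones and Roberts \cite{JR} have investigated fields ramified at a single prime for a number of small groups.

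\section{Plan of the paper and the idea of the proof}

We first describe how Theorem \ref{thm:three-point} is proved.

All of our fields are specializations of one $G$-cover. The specialization at $t=u/v$ can ramify only at a fixed set of bad primes and at the divisors of $v(u^2-Dv^2)$. The bound \eqref{eq:linear} comes from choosing $k$ specializations, each ramified at a few primes of its own. We instead let each specialization ramify at many primes, all drawn from one small pool. This is where perfectness matters: extensions with a perfect Galois group are independent as soon as they are pairwise disjoint. We collect the necessary background in Sections \ref{sec:specializations} and \ref{sec:groups}.

\smallskip
To produce the specializations, we take $u+v\sqrt D=\alpha\overline{\alpha'}$, where $\alpha$ and $\alpha'$ have very smooth norms. As in \cite{KS}, a congruence between $\alpha$ and $\alpha'$ forces a large prescribed factor into $v$, and a popular value of the cofactor costs only a few more primes. When $e=2$, the prescribed factor may be the square of a large prime, which causes no ramification. This accounts for the better exponent $5/3$.

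\smallskip
The resulting values of $t$ are too sparse for the usual quantitative forms of Hilbert's irreducibility theorem. Nor does the construction allow us to place them in a residue class of our choice. In Section \ref{sec:ratios}, we prove a substitute that applies to the ratios of any set of at least polylogarithmic size.

\smallskip
It remains to tell the fields apart. We read off enough of the parameters from the ramified primes that the divisor bound controls the multiplicities. Arguments of this kind were used by Gouv\^ea and Mazur \cite{GM} for quadratic fields and by Lemke Oliver and Thorne \cite{LOT} for $S_d$-fields. We carry this out in Section \ref{sec:three-point}. In Section \ref{sec:many-point}, we prove Theorem \ref{thm:perfect} along similar lines, with Szemer\'edi's theorem supplying the specializations.

\section{Properties of specializations}\label{sec:specializations}

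Let $N$ be a $G$-cover over $K$, and fix a monic separable polynomial $f\in\Z[T]$ that vanishes at all of its finite branch points. For $t\in\Q$ with $f(t)\neq0$, let $N_t$ be the residue field of a prime of $N$ above $T-t$. Then $N_t/K$ is Galois, and its group is a subgroup of $G$, well defined up to conjugacy. We call $t$ \emph{full} if this subgroup is $G$. If $A$ is normal in $G$, then $N^A$ is a $G/A$-cover, and for full $t$ the subfield of $N_t$ fixed by $A$ is $(N^A)_t$.

Beckmann \cite[Proposition 4.2]{Beckmann} described the inertia groups of $N_t$ at all primes $\mathfrak p$ outside a finite set depending only on $N$; see also \cite[Section 2]{Legrand}. The inertia group is trivial unless $t$ meets a branch point modulo $\mathfrak p$. If it does so with multiplicity $a$, then the inertia group is generated by a conjugate of $\sigma^a$, where $\sigma$ generates an inertia group of the cover at that branch point. We need three special cases.

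\begin{lemma}[Beckmann]\label{lem:ramification}
There is an integer $M\geq1$, depending only on $N$ and $f$, such that the following hold for all primes $p\nmid M$ and all $t\in\Q$ with $f(t)\neq0$.
\begin{enumerate}
\item If $\ord_p(t)\geq0$ and $\ord_p(f(t))=0$, then $N_t/K$ is unramified above $p$.
\item Let $g\in\Z[T]$ be a monic irreducible factor of $f$ whose roots are all branch points. If $\ord_p(g(t))=1$, then $N_t/K$ is ramified above $p$.
\item If $\ord_p(t)$ is a negative multiple of the ramification index at $\infty$, then $N_t/K$ is unramified above $p$.
\end{enumerate}
\end{lemma}

We choose $M$ so that the lemma also holds for each of the covers $N^A$, and so that $M$ is divisible by $2|G|$ and by the discriminant of $f$. After enlarging $M$ once more, we may assume that the integral closure of $\mathcal O_K[1/M][T,1/f]$ in $N$ is finite \'etale, with geometrically connected fibers over $\mathcal O_K[1/M]$. The cover then has a reduction with geometric Galois group $G$ at each prime $\mathfrak p\nmid M$. In case (1) of the lemma, the Frobenius of $\mathfrak p$ in $N_t$ is conjugate in $G$ to the Frobenius of the point $t\bmod\mathfrak p$ in this reduction.

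We close this section with the standard form of Hilbert's theorem, which suffices for Theorem \ref{thm:perfect}.

\begin{lemma}[Hilbert irreducibility]\label{lem:hilbert}
There are $O(X\log X)$ pairs of integers $1\leq u,v\leq X$ for which $u/v$ is not full.
\end{lemma}

\begin{proof}
The rational numbers that are not full form a thin subset of $\Q$, and a thin subset of $\Q$ has $O(X)$ elements of height at most $X$; see \cite[Sections 3.2--3.4]{Serre}. The lemma follows on summing over $\gcd(u,v)$.
\end{proof}

\section{Useful results on perfect groups}\label{sec:groups}

From now on, $G$ is a nontrivial finite perfect group. We begin with a lemma of Ribet \cite{Ribet}, whose short proof we include.

\begin{lemma}\label{lem:independence}
Let $L_1,\dots,L_k$ be Galois extensions of $K$ with group $G$. If $L_i\cap L_j=K$ for all $i\neq j$, then their compositum has Galois group $G^k$.
\end{lemma}

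\begin{proof}
Suppose that $k\geq2$. Let $H\subseteq G^k$ be the Galois group of the compositum, and let $H_j$ be the kernel of its projection to the $j$th factor. By hypothesis, each of $H_2,\dots,H_k$ surjects onto the first factor. Since $[G,G]=G$, so does the iterated commutator $[\cdots[H_2,H_3],\dots,H_k]$. This subgroup lies in $H_2\cap\dots\cap H_k$, because the $H_j$ are normal. Thus $H$ contains the first factor of $G^k$, and by symmetry it contains all of them.
\end{proof}

The next lemma will let us detect a common subfield through its ramification.

\begin{lemma}\label{lem:common}
Let $t$ be full, and let $L/K$ be a Galois extension with $L\cap N_t\neq K$. Then $L$ contains $(N^A)_t$ for some normal subgroup $A$ of $G$ such that the cover $N^A$ has at least three branch points.
\end{lemma}

\begin{proof}
The field $L\cap N_t$ is the fixed field of a proper normal subgroup $A$ of $G$, and so it equals $(N^A)_t$. The group $G/A$ is nontrivial and perfect, while a cover of the line in characteristic zero with at most two branch points is cyclic.
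\end{proof}

\section{Analysis of Galois groups on a set of ratios}\label{sec:ratios}

In this section and the next, $N$ is a cover as in Theorem \ref{thm:three-point} and $f=T^2-D$. Let $R=\Z[\xi]/(\xi^2-D)$; this ring is not a domain when $D=1$. For $\gamma=u+v\xi\in R$, we write
\[
\overline\gamma=u-v\xi,\qquad \Nm(\gamma)=u^2-Dv^2,\qquad v(\gamma)=v,\qquad \|\gamma\|=\max_\pm|u\pm v\sqrt D|.
\]
The function $\|\cdot\|$ is submultiplicative, and $|u|,|v|\leq\|\gamma\|$. If $v\neq0$, we put $t(\gamma)=u/v$, so that
\begin{equation}\label{eq:norm}
f(t(\gamma))=\Nm(\gamma)/v(\gamma)^2.
\end{equation}
Observe that $v(\alpha\overline{\alpha'})=0$ exactly when $\alpha$ and $\alpha'$ are linearly dependent over $\Q$.

Let $C_1,\dots,C_h$ be the conjugacy classes of $G$, and let $\delta_i=|C_i|/|G|$. The goal of this section is the following.

\begin{proposition}\label{prop:ratios}
Let $X$ be sufficiently large, and put $Z=(\log X)^3$. Let $\mathcal B\subset R$ be a set of at least $Z^h$ elements, no two linearly dependent over $\Q$. Suppose that each $\alpha\in\mathcal B$ satisfies $\|\alpha\|\leq X$, and that its norm is nonzero and has no prime factor larger than $Z$. Then $t(\alpha\overline{\alpha'})$ is full for at least $\frac12\delta_1\cdots\delta_h|\mathcal B|^2$ pairs of distinct elements $\alpha,\alpha'\in\mathcal B$, counted with order.
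\end{proposition}

We will exhibit a Frobenius element in every conjugacy class. The point is that the line with $\pm\sqrt D$ removed is a torus, and a cover with perfect group is independent of the isogenies of that torus. A similar independence condition appears in Zannier's work on Hilbert irreducibility over algebraic groups \cite{Zannier}.

Let $q\nmid M$ be a prime that splits completely in $K$, and reduce the cover at a fixed prime above $q$. The group
\[
\Gamma_q=(R/qR)^\times/\F_q^\times
\]
is the group of $\F_q$-points of a one-dimensional torus. The map $\gamma\mapsto t(\gamma)$ identifies this torus with $\PP^1\setminus\{\pm\sqrt D\}$ and sends the identity to $\infty$. Each $x\neq1$ in $\Gamma_q$ therefore has a Frobenius class $\Frob_x\subseteq G$. Let $\phi_{q,i}$ be the indicator function of the set of $x\neq 1$ with $\Frob_x=C_i$.

\begin{lemma}\label{lem:weil}
For every character $\psi$ of $\Gamma_q$ and every $i$, we have
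\[
\Big|\sum_{x\in\Gamma_q}(\phi_{q,i}(x)-\delta_i)\psi(x)\Big|\leq|G|\sqrt q.
\]
\end{lemma}

\begin{proof}
Let $U$ be the complement of $\infty$ and $\pm\sqrt D$ in $\PP^1_{\F_q}$. We use Weil's bound in the following form (see \cite{Deligne}). If $\rho$ is a tame, geometrically irreducible representation of $\pi_1(U)$ with finite image and of dimension greater than one, then
\[
\Big|\sum_{x\in U(\F_q)}\mathrm{tr}\,\rho(\Frob_x)\Big|\leq(\dim\rho)\sqrt q.
\]
By means of the Lang isogeny, $\psi$ defines a tame character of $\pi_1(U)$ whose value on $\Frob_x$ is $\psi(x)$. Since $G$ is perfect, each nontrivial irreducible character $\chi$ of $G$ has degree greater than one. The associated representation of $\pi_1(U)$ is tame and geometrically irreducible, and it remains so after twisting by $\psi$. Hence
\[
\Big|\sum_{x\neq1}\chi(\Frob_x)\psi(x)\Big|\leq\chi(1)\sqrt q.
\]
For $x\neq1$, orthogonality gives $\phi_{q,i}(x)-\delta_i=\delta_i\sum_{\chi\neq1}\overline{\chi(C_i)}\chi(\Frob_x)$, while the point $x=1$ contributes $-\delta_i$. The sum in the lemma is therefore at most $1+\sum_{\chi\neq1}\chi(1)^2\sqrt q\leq|G|\sqrt q$.
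\end{proof}

The set $\mathcal B$ may be badly distributed modulo any given prime. As in Gallagher's larger sieve \cite{Gallagher}, however, its elements cannot often collide modulo many primes at once.

\begin{proof}[Proof of Proposition \ref{prop:ratios}]
Let $q_1,\dots,q_h$ be distinct primes in $(Z,2Z]$ that split completely in $K$. Every element of $\mathcal B$ is a unit modulo $q_i$, and $\alpha\overline{\alpha'}$ has the same class as $\alpha/\alpha'$ in $\Gamma_{q_i}$. If $\phi_{q_i,i}(\alpha/\alpha')=1$ for all $i$, then $\alpha\neq\alpha'$, and the Galois group of the specialization at $t(\alpha\overline{\alpha'})$ meets every conjugacy class of $G$. By Jordan's theorem no proper subgroup does so, and thus $t(\alpha\overline{\alpha'})$ is full. It therefore suffices to choose the $q_i$ so that
\begin{equation}\label{eq:goal}
\frac1{|\mathcal B|^2}\sum_{\alpha,\alpha'\in\mathcal B}\prod_{i=1}^h\phi_{q_i,i}(\alpha/\alpha')=\delta_1\cdots\delta_h+o(1).
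\end{equation}

For a nonempty subset $I\subseteq\{1,\dots,h\}$, let $\Gamma_I=\prod_{i\in I}\Gamma_{q_i}$, and define $g_I=\prod_{i\in I}(\phi_{q_i,i}-\delta_i)$ as a function on $\Gamma_I$. By Lemma \ref{lem:weil}, its Fourier coefficients $\widehat g_I(\psi)=\sum_xg_I(x)\overline{\psi(x)}$ are all $O(Z^{|I|/2})$. Let $\mu_I$ be the distribution in $\Gamma_I$ of a uniformly random element of $\mathcal B$. Fourier inversion and Parseval's identity give
\[
\sum_{x,x'\in\Gamma_I}\mu_I(x)\mu_I(x')g_I(x/x')=\frac1{|\Gamma_I|}\sum_\psi\widehat g_I(\psi)\Big|\sum_x\mu_I(x)\psi(x)\Big|^2\ll Z^{|I|/2}P_I,
\]
where $P_I=\sum_x\mu_I(x)^2$. On expanding the product in \eqref{eq:goal}, we see that the left side is
\begin{equation}\label{eq:error}
\delta_1\cdots\delta_h+O\Big(\sum_{I\neq\emptyset}Z^{|I|/2}P_I\Big).
\end{equation}

Now $P_I$ is the proportion of pairs $(\alpha,\alpha')$ for which $q_i\mid v(\alpha\overline{\alpha'})$ for every $i\in I$. If $\alpha\neq\alpha'$, then $v(\alpha\overline{\alpha'})$ is a nonzero integer of size at most $X^2$, and so it has $O(\log X)$ prime factors. By the Chebotarev density theorem, there are $\gg Z/\log Z$ primes from which to choose the $q_i$. The average of $P_I$ over all choices is thus
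\[
\ll\frac1{|\mathcal B|}+\Big(\frac{\log X\log Z}{Z}\Big)^{|I|}.
\]
For some choice, the error term in \eqref{eq:error} is therefore
\[
\ll \frac{Z^{h/2}}{|\mathcal B|}+\frac{\log X\log Z}{\sqrt Z}=o(1),
\]
uniformly in $\mathcal B$. This proves \eqref{eq:goal}.
\end{proof}

\section{Smooth norms and covers with three branch points}\label{sec:three-point}

In this section we prove Theorem \ref{thm:three-point}. We then deduce Theorem \ref{thm:alternating} and the two corollaries.

\subsection{The construction}

Fix $\beta$ with $1/2<\beta<1/c_e$, noting that $1/c_2=3/5$ and that $1/c_e=2-\sqrt2$ for $e\geq3$. Put $\kappa=1/2$ if $e=2$, and $\kappa=1-\beta$ otherwise. Then $1-2\beta+\kappa(1-\beta)$ equals $(3-5\beta)/2$ in the first case and $\beta^2-4\beta+2$ in the second, so it is positive in both. We may therefore fix $\theta$ with $0<\theta<1-\beta$ for which
\begin{equation}\label{eq:eta}
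\eta:=1-2\beta+\kappa\theta>0.
\end{equation}
Let $X$ be large and put $y=(\log X)^{1/\beta}$. Implied constants may depend on the cover, on $\beta$, and on $\theta$.

\begin{lemma}\label{lem:smooth}
There are a set $\mathcal P$ of primes $p\leq y$ not dividing $M$, elements $\pi_p\in R$ of norm $\pm p$ for $p\in\mathcal P$, and a set $\mathcal A$ of products of distinct $\pi_p$, such that
\[
|\mathcal A|\geq X^{1-\beta-o(1)}\qquad\text{and}\qquad\|\alpha\|\leq X^{1/2}\ \text{ for all }\alpha\in\mathcal A.
\]
\end{lemma}

\begin{proof}
Suppose first that $D\neq1$. By the prime ideal theorem for ray classes, there are $\gg y/\log y$ primes $p\leq y$ of the form $|\Nm(\pi_p)|$, where $\pi_p$ is an integer of $\Q(\sqrt D)$ congruent to $1$ modulo $2$. Such an integer lies in $R$. After multiplying by a unit of $R$, we may assume that $\|\pi_p\|\ll\sqrt p$. Let $\mathcal P$ consist of those such $p$ not dividing $M$, and divide it as evenly as possible into two sets $\mathcal P'$ and $\mathcal P''$.

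If $D=1$, then $u+v\xi\mapsto(u+v,u-v)$ identifies $R$ with the ring of pairs of integers of equal parity. We let $\mathcal P$ consist of all primes $p\leq y$ not dividing $M$, and divide it in the same way. We take $\pi_p=(p,1)$ for $p\in\mathcal P'$ and $\pi_p=(1,p)$ for $p\in\mathcal P''$.

In either case, there is a constant $C\geq1$ with $\|\pi_{p'}\pi_{p''}\|\leq Cy$ for all $p'\in\mathcal P'$ and $p''\in\mathcal P''$. Put $j=\lfloor\log X/(2\log Cy)\rfloor$, and let $\mathcal A$ consist of the products formed from $j$ primes of $\mathcal P'$ and $j$ primes of $\mathcal P''$. These satisfy $\|\alpha\|\leq(Cy)^j\leq X^{1/2}$. Since $2j\log y\sim\log X=y^\beta$, we have
\[
|\mathcal A|=\binom{|\mathcal P'|}{j}\binom{|\mathcal P''|}{j}\geq\Big(\frac{|\mathcal P'||\mathcal P''|}{j^2}\Big)^{j}\geq y^{(1-\beta-o(1))2j}=X^{1-\beta-o(1)}.\qedhere
\]
\end{proof}

Each $\alpha\in\mathcal A$ has squarefree norm and is determined by $|\Nm(\alpha)|$. In particular, no two elements of $\mathcal A$ are linearly dependent over $\Q$.

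We next choose a set $\mathcal M$ of moduli.
\begin{itemize}
\item If $e=2$, we take the squares of the primes in $(\frac12X^{\theta/2},X^{\theta/2}]$.
\item If $e\geq3$, we take the products of $\lfloor\theta\log X/\log 2y\rfloor$ distinct primes from $(y,2y]$.
\end{itemize}
By the prime number theorem and the computation just made, in both cases we have
\[
|\mathcal M|\geq X^{\kappa\theta-o(1)}\qquad\text{and}\qquad X^{\theta-o(1)}\leq m\leq X^\theta\ \text{ for all }m\in\mathcal M.
\]
Every prime factor of every modulus is larger than $y$.

\begin{lemma}\label{lem:popular}
There are a nonzero integer $c$ with $|c|\leq X$, and a set $\mathcal T\subseteq\mathcal A\times\mathcal A$ of at least $X^{\eta-o(1)}$ pairs, with the following property. For each $(\alpha,\alpha')\in\mathcal T$, we have $v(\alpha\overline{\alpha'})=cm$ for some $m\in\mathcal M$, and $t(\alpha\overline{\alpha'})$ is full.
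\end{lemma}

\begin{proof}
We combine the argument of \cite{KS} with Proposition \ref{prop:ratios}. Fix $m\in\mathcal M$, and sort the elements of $\mathcal A$ by their classes in $(R/mR)^\times/(\Z/m\Z)^\times$. For large $X$, the number of classes is at most $m\prod_{p\mid m}(1+1/p)\leq2X^\theta$. Since $\theta<1-\beta$, the classes containing fewer than $(\log X)^{3h}$ elements account for less than half of $\mathcal A$.

Proposition \ref{prop:ratios} applies to each of the other classes, because $y\leq(\log X)^2$. By the Cauchy--Schwarz inequality, we obtain $\gg|\mathcal A|^2/X^\theta$ pairs $\alpha\neq\alpha'$ that lie in the same class and for which $t(\alpha\overline{\alpha'})$ is full. For such a pair, $\alpha\overline{\alpha'}$ is congruent modulo $m$ to a rational integer. Hence $v(\alpha\overline{\alpha'})=cm$ with
\[
0<|c|\leq X/m\leq X^{1-\theta+o(1)}.
\]
Letting $m$ vary, we find at least $X^{\kappa\theta+2-2\beta-\theta-o(1)}$ triples $(m,\alpha,\alpha')$. By \eqref{eq:eta}, some value of $c$ occurs for at least $X^{\eta-o(1)}$ of them. Once $c$ is fixed, the pair $(\alpha,\alpha')$ determines $m$, and the lemma follows.
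\end{proof}

For $\tau=(\alpha,\alpha')\in\mathcal T$, we write $L_\tau$ for the specialization of $N$ at $t(\alpha\overline{\alpha'})$. Let $S$ be the set of primes that divide $Mc$ or are at most $2y$. Then $|S|\ll y$.

\begin{lemma}\label{lem:unramified}
Each $L_\tau/K$ is unramified above all primes $p\notin S$.
\end{lemma}

\begin{proof}
Write $\alpha\overline{\alpha'}=u+v\xi$, with $v=cm$. If $p\notin S$, then $p\nmid u^2-Dv^2$. If also $p\nmid m$, then \eqref{eq:norm} and Lemma \ref{lem:ramification}(1) apply. Otherwise we must have $e=2$ and $m=p^2$. Then $p\nmid u$, so that $\ord_p(u/v)=-2$, and Lemma \ref{lem:ramification}(3) applies.
\end{proof}

\subsection{Bounding multiplicities}

Although the fields $L_\tau$ share a small set of ramified primes, they rarely share a subfield.

\begin{lemma}\label{lem:multiplicity}
For each $\tau_0\in\mathcal T$, the number of $\tau\in\mathcal T$ with $L_\tau\cap L_{\tau_0}\neq K$ is at most $X^{o(1)}$, uniformly in $\tau_0$.
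\end{lemma}

\begin{proof}
Write $\tau_0=(\alpha_0,\alpha_0')$ and $\tau=(\alpha,\alpha')$, and put $\gamma=\alpha\overline{\alpha'}=u+v\xi$. We claim that each prime $p$ dividing $\Nm(\gamma)$ also divides $n_0:=c\,\Nm(\alpha_0\alpha_0')$. Such a prime lies in $\mathcal P$, so it divides neither $M$ nor any element of $\mathcal M$.

If $\pi_p$ occurs in both $\alpha$ and $\alpha'$, then $\gamma$ is divisible by $\pi_p\overline{\pi_p}=\pm p$. Thus $p\mid v$, and so $p\mid c$.

Otherwise, $p$ exactly divides $u^2-Dv^2$. This forces $p\nmid v$, so $\ord_p(f(u/v))=1$. By Lemma \ref{lem:common}, the field $L_{\tau_0}$ contains $(N^A)_{u/v}$ for some cover $N^A$ with at least three branch points. These can only be $\infty$ and $\pm\sqrt D$. Applying Lemma \ref{lem:ramification}(2) to $N^A$, we find that $L_{\tau_0}/K$ is ramified above $p$. By \eqref{eq:norm} and Lemma \ref{lem:ramification}(1), it follows that $p$ divides $v(\alpha_0\overline{\alpha_0'})\Nm(\alpha_0\alpha_0')$, and hence $n_0$. This proves the claim.

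The norms of $\alpha$ and $\alpha'$ are squarefree, so both divide $n_0$. They determine $\tau$, and $0<|n_0|\leq X^3$. The divisor bound now gives the lemma.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem \ref{thm:three-point}]
By Lemmas \ref{lem:popular} and \ref{lem:multiplicity}, we may greedily select $X^{\eta-o(1)}$ pairs $\tau\in\mathcal T$ whose fields $L_\tau$ meet pairwise in $K$. Take $X=k^{2/\eta}$. If $k$ is large, we obtain at least $k$ fields. By Lemma \ref{lem:independence}, the compositum of $k$ of them has Galois group $G^k$, and Lemma \ref{lem:unramified} then gives
\[
m_K(G^k)\leq[K:\Q](|S|+1)\ll(\log k)^{1/\beta}.
\]
Since $m_K(G^k)$ is nondecreasing in $k$, the bound extends to all $k\geq2$. The theorem follows on taking $\beta$ sufficiently close to $1/c_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alternating}]
We use a classical cover; compare \cite[Sections 4.4--4.5]{Serre}. Let $N$ be the splitting field over $\Q(T)$ of
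\[
nx^{n-1}-(n-1)x^n-T.
\]
The derivative in $x$ is $n(n-1)x^{n-2}(1-x)$. Thus the branch points are $0$, $1$, and $\infty$, with inertia generated by an $(n-1)$-cycle, a transposition, and an $n$-cycle, respectively. The geometric Galois group is doubly transitive and contains a transposition, so $N$ is an $S_n$-cover over $\Q$.

The quadratic subfield $N^{A_n}$ is branched at $T=1$ and at exactly one of $0$ and $\infty$, which we call $b$. It has genus zero and a rational point, so it is a rational function field over $\Q$. Over this field, $N$ is an $A_n$-cover whose inertia groups are the intersections of the previous ones with $A_n$. It is therefore unramified above $T=1$. It is branched at the one point above $b$, which is rational, and at the two points above the remaining element of $\{0,\infty\}$.

We choose a coordinate that places the rational branch point at $\infty$ and the other two at $\pm\sqrt D$, with $D$ squarefree. Since $A_n$ is perfect, Theorem \ref{thm:three-point} applies.
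\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
In the stated range, Theorem \ref{thm:alternating} gives $m(A_n^k)=o(s)$. For large $s$, there is thus an $A_n^k$-extension $L/\Q$ whose finite ramified primes lie in a set $S'$ of exactly $s-1$ primes, one of which is $2$. The field generated by $\sqrt{-1}$ and the $\sqrt p$ for $p\in S'$ has Galois group $(\Z/2\Z)^s$. It is linearly disjoint from $L$, since $A_n^k$ is perfect. The compositum is ramified at exactly $s$ places, which is the conjectured minimum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
By \cite{MSW}, every nonabelian finite simple group is generated by an involution and one other element. The Riemann existence theorem then gives a $G$-cover branched at $\infty$ and $\pm1$ with $e=2$, and this cover is defined over a number field. For the Monster, Thompson's rigid triple of rational classes of orders $2$, $3$, and $29$ gives such a cover over $\Q$; see \cite{Thompson} or \cite[Chapters 7--8]{Serre}. In both cases, we apply Theorem \ref{thm:three-point} with $D=1$.
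\end{proof}

\section{Arithmetic progressions and covers with many branch points}\label{sec:many-point}

When there are more branch points, several linear forms in $u$ and $v$ must be smooth at once. We arrange this by enlarging the pool of primes until the smooth numbers have positive density.

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
By the Riemann existence theorem, there is a $G$-cover over some number field with all of its branch points in $\PP^1(\Q)$. It therefore suffices to prove the second assertion. After an affine change of coordinate, we may take $f=T(T+1)\cdots(T+r-1)$ for some $r\geq3$. Put
\[
F(u,v)=u(u+v)\cdots(u+(r-1)v).
\]

Fix $\epsilon>0$. By Dickman's theorem \cite[Chapter III.5]{Tenenbaum}, a positive proportion of the integers $a\leq X$ have no prime factor larger than $X^\epsilon$. Write each $a$ as a product of coprime factors $w(a)d(a)$, with $w(a)$ squarefull and $d(a)$ squarefree. Only $O(X/\sqrt W)$ integers $a\leq X$ have $w(a)>W$. For a suitable constant $W$, the set $\mathcal A$ of $X^\epsilon$-smooth integers $a\leq X$ with $w(a)\leq W$ thus has $\gg X$ elements.

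By Szemer\'edi's theorem \cite{Szemeredi} and the averaging argument of Varnavides \cite{Varnavides}, a subset of $[1,X]$ of fixed positive density contains $\gg X^2$ arithmetic progressions of length $r$ once $X$ is large. There are therefore $\gg X^2$ pairs $1\leq u,v\leq X$ with $u+iv\in\mathcal A$ for all $0\leq i<r$. By Lemma \ref{lem:hilbert}, this remains true if we require $u/v$ to be full. We fix a popular value of $v$ and obtain a set $\mathcal U$ of $\gg X$ values of $u$. By Lemma \ref{lem:ramification}(1), the fields $N_{u/v}$ with $u\in\mathcal U$ can ramify only at infinite places and above primes that divide $Mv$ or are at most $X^\epsilon$. There are $O(X^\epsilon)$ such places.

\smallskip
We next bound the multiplicities. Suppose that $u,u'\in\mathcal U$ and that $N_{u/v}\cap N_{u'/v}\neq K$. By Lemma \ref{lem:common}, the field $N_{u/v}$ contains $(N^A)_{u'/v}$, where $N^A$ is branched at some finite point $-i$. Let $p$ be a prime dividing $d(u'+iv)$ but not $Mv$. By Lemma \ref{lem:ramification}(2), the extension $N_{u/v}/K$ is ramified above $p$, and so $p\mid F(u,v)$ by Lemma \ref{lem:ramification}(1). Hence
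\[
d(u'+iv)\mid MvF(u,v).
\]
Given $u$, there are at most $r$ choices for $i$, at most $W$ for $w(u'+iv)$, and at most $X^{o(1)}$ for $d(u'+iv)$. Together these determine $u'$.

We may thus select $X^{1-o(1)}$ of our fields that meet pairwise in $K$. Taking $X=k^2$ and applying Lemma \ref{lem:independence}, we conclude that $m_K(G^k)\ll k^{2\epsilon}$. As $\epsilon$ was arbitrary, this proves the theorem.
\end{proof}

We do not know how to remove the hypothesis on the branch points. For a general cover over $\Q$, the same approach would call for many $X^\epsilon$-smooth values of a binary form with irreducible factors of large degree, and we know of no way to produce them.

\end{document}
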